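\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Mean}{\mathscr{M}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Es}{\mathscr{E}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Rat}{\mathcal{R}at}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\pt}{\partial}
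\newcommand{\eu}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1 \,|\, #2 \rangle}

\begin{document}

\title[HWM on $\T$: a direct proof of GWP in $H^{1/2}$]{The half-wave maps equation on $\T$: \\ A direct proof of global well-posedness in $H^{1/2}$ \\ and unconditional uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of G\'erard and Lenzmann that the half-wave maps equation on the torus, with target $\Ss^2$ or any complex Grassmannian, is globally well-posed in the energy space $H^{1/2}$. The proof uses no local existence theory and no approximating solutions. The solution at time $t$ is defined as the symbol of the initial Toeplitz operator $T$ relative to the twisted shift $S\eu^{itT}$, and a trace computation shows that this isometry is unitarily equivalent to the shift $S$.

Uniqueness comes from a closed Lipschitz system of ordinary differential equations. It holds among all weak solutions with locally bounded energy, which strengthens the original theorem. The same construction yields the Lax evolution, almost periodicity in time, and quasi-periodicity for rational data.
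\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
Let $\T=\R/2\pi\Z$, and let $|D|$ be the Fourier multiplier with symbol $|n|$. The half-wave maps equation
\[
\pt_t \mathbf{u}=\mathbf{u}\times|D|\mathbf{u},\qquad \mathbf{u}:\R\times\T\to\Ss^2,
\]
goes back to Zhou--Stone \cite{ZS} and Lenzmann--Schikorra \cite{LS}. We treat it in the matrix form of \cite{GL18,GL24}. Throughout, $d\ge2$ and $1\le k\le d-1$ are fixed, $\one$ is the $d\times d$ identity matrix, and
\[
\Gr_k(\C^d)=\{U\in\C^{d\times d}: U^*=U,\ U^2=\one,\ \tr U=d-2k\}.
\]
For maps $U:\R\times\T\to\Gr_k(\C^d)$ the equation reads
\begin{equation}\label{eq:HWM}\tag{HWM}
\boxed{\pt_tU=-\frac i2\,[U,|D|U]}
\end{equation}
The sphere is the case $d=2$, $k=1$, through $U=\mathbf{u}\cdot\bm\sigma$ with the Pauli matrices $\bm\sigma$. With $|\cdot|$ the Frobenius norm, the mean and the energy are
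\[
\Mean(U)=\widehat U_0,\qquad E[U]=\frac12\sum_{n\in\Z}|n|\,|\widehat U_n|^2 .
\]
The energy space $\Es=H^{1/2}(\T;\Gr_k(\C^d))$ carries the metric of $H^{1/2}$. We write $\Rat\subset\Es$ for the maps whose entries are rational functions of $\eu^{i\theta}$.

\subsection{Lax pair structure and earlier work}
Equation \eqref{eq:HWM} has a Lax pair \cite{GL18}, and the Toeplitz operator $T_U$ on the Hardy space serves as its Lax operator. This leads to an explicit formula for smooth solutions \cite{GL24,GL26a}, of the kind found earlier for the cubic Szeg\H{o} and Benjamin--Ono equations \cite{GG,Ge}.

G\'erard and Lenzmann \cite{GL26a} used this formula to prove global well-posedness in $\Es$. They start from a quasilinear local theory in $H^s$ with $s>\frac32$, and derive the formula from the propagator of the unbounded second operator of the Lax pair. Next they continue rational solutions to all times. Density of $\Rat$ in $\Es$ then gives weak solutions as limits. Finally, they exclude loss of energy in the limit by combining a stability principle with the transport of eigenfunctions of $T_{U_0}$. The results on the real line by Tang--Tian \cite{TT} and G\'erard--Lenzmann \cite{GL26b} also proceed by rational approximation. In these works, uniqueness refers to the continuous extension of the rational flow.

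The proof below needs none of these steps. Its outside input consists of three textbook theorems, stated in Section \ref{sec:prelim}.

\section{Main results}

\subsection{Global well-posedness in $H^{1/2}$}
By a \emph{weak solution} on an interval $J\subset\R$ we mean a map $U\in C(J;L^2)$ with values in $\Es$ and locally bounded energy that satisfies \eqref{eq:HWM} in the sense of distributions; see \eqref{eq:weak}. The first statement is the main theorem of \cite{GL26a}.

\begin{thm}[GWP in $H^{1/2}$]\label{thm:gwp}
There is exactly one continuous map
\[
\Phi:\R\times\Es\to\Es,\qquad (t,U_0)\mapsto\Phi_t(U_0),
\]
with the following properties for all $U_0\in\Es$ and $s,t\in\R$.
\begin{enumerate}
\item[(i)] \underline{Solution}: The curve $t\mapsto\Phi_t(U_0)$ lies in $C(\R;\Es)$ and is a weak solution of \eqref{eq:HWM} with $\Phi_0(U_0)=U_0$.
\item[(ii)] \underline{Conservation laws}: $\Mean(\Phi_t(U_0))=\Mean(U_0)$ and $E[\Phi_t(U_0)]=E[U_0]$.
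\item[(iii)] \underline{Continuous dependence}: If $U_{0,j}\to U_0$ in $\Es$, then $\Phi_t(U_{0,j})\to\Phi_t(U_0)$ in $\Es$, uniformly for $t$ in compact sets.
\item[(iv)] \underline{Group law}: $\Phi_{t+s}(U_0)=\Phi_t(\Phi_s(U_0))$.
\item[(v)] \underline{Rationality}: If $U_0\in\Rat$, then $\Phi_t(U_0)\in\Rat$.
\end{enumerate}
\end{thm}

We obtain the uniqueness of $\Phi$ from a stronger fact, which to our knowledge is new.

\begin{thm}[Unconditional uniqueness]\label{thm:unique}
Two weak solutions of \eqref{eq:HWM} on an interval $J\ni0$ that agree at $t=0$ agree on $J$.
\end{thm}

\begin{remarks*}
1) It follows that every weak solution conserves energy and is continuous in $H^{1/2}$.

2) A distributional solution in $L^\infty_{\mathrm{loc}}(J;\Es)$ has locally Lipschitz Fourier coefficients. Since $H^{1/2}$ embeds compactly into $L^2$, it becomes a weak solution in our sense after a change on a null set of times.

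3) On the real line, uniqueness of weak solutions is explicitly left aside in \cite{GL26b}. We consider only the torus.
\end{remarks*}

The construction also recovers the following result of \cite{GL26a}. Here $\Pi$ is the Cauchy--Szeg\H{o} projection and $S$ is the shift on the Hardy space $L^2_+$.

\begin{thm}[Lax evolution and explicit formula]\label{thm:lax}
Let $U(t)=\Phi_t(U_0)$ with $U_0\in\Es$. For each $t\in\R$ there is a unitary operator $\Us(t)$ on $L^2_+$ such that $T_{U(t)}=\Us(t)T_{U_0}\Us(t)^*$. Moreover,
\begin{equation}\label{eq:EF}\tag{EF}
\boxed{\Pi U(t,z)=\Mean\big((I-z\eu^{-itT_{U_0}}S^*)^{-1}\Pi U_0\big)\quad\text{for }|z|<1}
\end{equation}
\end{thm}

\subsection{Long-time behavior of solutions}
The two long-time theorems of \cite{GL26a} follow with little extra work.

\begin{thm}[Almost periodicity and quasi-periodicity]\label{thm:ap}
Let $U_0\in\Es$.
\begin{enumerate}
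\item[(i)] The curve $t\mapsto\Phi_t(U_0)$ is almost periodic in $H^{1/2}$. Its range is relatively compact, and it comes arbitrarily close to $U_0$ at arbitrarily large times.
\item[(ii)] If $U_0\in\Rat$, then $\Phi_t(U_0)=\Gamma(t\bm\mu)$ for some $N\ge1$, some $\bm\mu\in\R^N$ and some continuous map $\Gamma:\T^N\to\Rat$. Furthermore, $\sup_{t\in\R}\|\Phi_t(U_0)\|_{H^s}<\infty$ for every $s\ge0$.
\end{enumerate}
\end{thm}

\section{Road map and remarks}

\subsection{Existence}
Put $T=T_{U_0}$ and $\Sigma=S\eu^{itT}$. Toeplitz operators are characterized by the relation $S^*TS=T$, and this relation implies $\Sigma^*T\Sigma=T$. So $T$ is also a Toeplitz operator relative to $\Sigma$, provided that $\Sigma$ is unitarily equivalent to $S$. Lemma \ref{lem:shift} proves this equivalence directly from the finiteness of $\Tr(I-T^2)$.

We then \emph{define} $U(t)$ to be the new symbol of $T$. The constraint $U^2=\one$, the energy and rationality can all be read off from $I-T_U^2$ up to unitary equivalence, so they are preserved. One differentiation in $t$ gives the equation.

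\subsection{Uniqueness}
For any weak solution, we show that the Fourier coefficients $c_{m,n}$ of $T_{U(t)}^m\one$ satisfy
\begin{equation}\label{eq:system}
\frac{d}{dt}c_{m,n}=i\sum_{j=1}^n j\,c_{1,j}\,c_{m,n-j}-in\,c_{m+1,n}\qquad(m,n\ge0).
\end{equation}
These matrices have norm at most $1$, and no frequency above $n$ appears on the right. Hence Gronwall's lemma applies. To justify \eqref{eq:system} at low regularity we work with the generating function $(I-\kappa T_U)^{-1}\one$, which is a \emph{bounded} function of $\theta$ for small real $\kappa$.

\subsection{Origin of the ideas}
Formula \eqref{eq:EF}, which is our ansatz, is taken from \cite{GL26a}. So are the operators $\Sigma$ and $\Us(t)$ and their link with the Wold decomposition. The identity $\Tr(I-T_U^2)=E[U]$, the use of Kronecker's theorem and the finite-dimensional invariant subspace for rational data come from \cite{GL18,GL24,GL26a}. We reprove what we need.

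The study of an explicit formula through commutation relations and the Wold decomposition is due to G\'erard and Pushnitski \cite{GP23}. The closest relative of Lemma \ref{lem:shift} is their dimension estimate \cite[Section 1.9 and Theorem 2.2]{GP26}, where a commutation relation is compressed to the unitary part of $\Sigma$ and a trace is taken. That estimate assumes that $\Sigma^*L\Sigma-L\ge aI-K$ with $a>0$ and $K$ trace class, so it does not apply to $L=T$. We use the same device on $I-T^2$. Recovering a symbol from an abstract shift is a familiar step in inverse problems for Hankel operators; see \cite{GPT,LT}.

Lemma \ref{lem:resolvent} is a form of the classical Wiener--Hopf factorization in Krein's algebra $H^{1/2}\cap L^\infty$ \cite{Kr}. The idea of following the resolvent of a Lax operator along the flow is central in the work of Killip, Laurens and Vi\c{s}an \cite{KLV} on the Benjamin--Ono equation.

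\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Hardy space and Toeplitz operators}
Inner products and $L^p$-norms refer to the measure $d\theta/2\pi$. For matrix-valued functions we set
\[
\ip FG=\frac1{2\pi}\int_\T\tr(FG^*)\,d\theta,\qquad \|F\|_{H^{1/2}}^2=\sum_{n\in\Z}(1+|n|)|\widehat F_n|^2 ,
\]
and $\|F\|_{L^\infty}$ is the essential supremum of the operator norm $\|F(\theta)\|$. Note that $\|U\|_{H^{1/2}}^2=d+2E[U]$ for $U\in\Es$.

Let $L^2_+$ consist of the functions in $L^2(\T;\C^d)$ with only nonnegative frequencies. Let $L^2_-$ be its orthogonal complement and $\Pi$ the orthogonal projection onto $L^2_+$. The mean $\Mean$ is the orthogonal projection onto the constants $\C^d$, and the shift $Sf=\eu^{i\theta}f$ satisfies $S^*S=I$ and $SS^*=I-\Mean$ on $L^2_+$. For $V\in L^\infty(\T;\C^{d\times d})$, the Toeplitz and Hankel operators are
\[
T_Vf=\Pi(Vf),\qquad H_Vf=(I-\Pi)(Vf)\qquad(f\in L^2_+).
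\]
Traces of operators are taken in this $\C^d$-valued space. Operators act on matrix-valued functions column by column. In particular $T_V\one=\Pi V$, and Theorem \ref{thm:lax} carries over to $L^2_+(\T;\C^{d\times d})$, the space used in \cite{GL26a}.

We use three classical theorems.
\begin{itemize}
\item \emph{Wold} \cite[Theorem I.1.1]{SF}. Let $\Sigma$ be an isometry of a Hilbert space $H$, and let $\Ns=\bigcap_{n\ge0}\Sigma^nH$. Then $\Sigma\Ns=\Ns$, and $H$ is the orthogonal sum of $\Ns$ and the spaces $\Sigma^n\Ker\Sigma^*$, $n\ge0$.
\item \emph{Brown--Halmos} \cite{BH}, \cite[Chapter 3]{Pe}. A bounded operator $T$ on $L^2_+$ satisfies $S^*TS=T$ if and only if $T=T_V$ with $V\in L^\infty(\T;\C^{d\times d})$. One has $\|T_V\|=\|V\|_{L^\infty}$ and $T_V^*=T_{V^*}$.
\item \emph{Kronecker} \cite[Chapter 2, Theorem 5.3]{Pe}. The operator $H_V$ has finite rank if and only if $(I-\Pi)V$ is rational.
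\end{itemize}

\begin{lem}[Trace identity]\label{lem:trace}
Let $V=V^*$ with $\|V\|_{L^\infty}\le1$, and put $K_V=I-T_V^2\ge0$. Then $\Tr K_V<\infty$ if and only if $V^2=\one$ a.e.\ and $V\in H^{1/2}$. In that case
\[
K_V=H_V^*H_V,\qquad \Tr K_V=E[V],
\]
and $K_V$ has finite rank if and only if $V$ is rational.
\end{lem}

\begin{proof}
Since $\|Vf\|^2=\|T_Vf\|^2+\|H_Vf\|^2$, we have $K_V=T_{\one-V^2}+H_V^*H_V$. Computing the trace in the Fourier basis gives
\[
\Tr K_V=\sum_{j\ge0}\Big(\frac1{2\pi}\int_\T\tr(\one-V^2)\,d\theta+\sum_{n>j}|\widehat V_{-n}|^2\Big).
\]
As $\one-V^2\ge0$, the sum is infinite unless $V^2=\one$ a.e. If $V^2=\one$, it equals $\sum_{n\ge1}n|\widehat V_{-n}|^2=E[V]$. The last claim follows from Kronecker's theorem, because a bounded Hermitian $V$ is rational exactly when $(I-\Pi)V$ is.
\end{proof}

\subsection{Products and weak solutions}
Let $\As$ be the space of matrix-valued functions in $H^{1/2}\cap L^\infty$, with the sum of the two norms. Write $F'=\pt_\theta F$ and $\delta_hF=F(\cdot+h)-F$. The relations
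\begin{equation}\label{eq:diff}
\|F\|_{H^{1/2}}^2\simeq\|F\|_{L^2}^2+\int_{-\pi}^{\pi}\|\delta_hF\|_{L^2}^2\frac{dh}{h^2},\qquad
\delta_h(FG)=F\,\delta_hG+(\delta_hF)\,G(\cdot+h)
\end{equation}
give $\|FG\|_\As\lesssim\|F\|_\As\|G\|_\As$. We say that $F_j\to F$ \emph{boundedly} if the sequence is bounded in $\As$ and converges in $L^2$. Bounded convergence is preserved by products and adjoints, and it implies weak convergence in $H^{1/2}$. The Fej\'er means of any $F\in\As$ converge to $F$ boundedly.

For $X\in H^{-1/2}$ and $F,G\in\As$, the product $FXG$ is defined by duality:
\[
\ip{FXG}{\Psi}=\ip{X}{F^*\Psi G^*}\qquad(\Psi\in\As).
\]
The Fourier coefficients of $FX$ and $XG$ are the usual convolution sums, which converge absolutely. If $Y$ is a finite sum of such products, then $\ip Y\Psi$ is continuous under bounded convergence of $\Psi$. It is therefore the limit of its values on the Fej\'er means of $\Psi$. This yields two rules.
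\begin{enumerate}
\item[(R1)] $\ip Y\Psi=0$ whenever $Y$ and $\Psi\in\As$ have no frequency in common.
\item[(R2)] $(FG)'=F'G+FG'$ as functionals on $\As$, since both sides have the same Fourier coefficients.
\end{enumerate}

A weak solution on $J$ is thus required to satisfy
\begin{equation}\label{eq:weak}
\ip{U(t)-U(s)}{\Psi}=\int_s^t\ip{-\tfrac i2[U(\tau),|D|U(\tau)]}{\Psi}\,d\tau\qquad(s,t\in J)
\end{equation}
for all trigonometric polynomials $\Psi$. By Fej\'er approximation and dominated convergence, \eqref{eq:weak} then holds for all $\Psi\in\As$.

\begin{lem}[The nonlinearity]\label{lem:nonlin}
Let $U\in\Es$ and $A=(\Pi U)'$. Then
\begin{equation}\label{eq:UA}
-\frac i2[U,|D|U]=-(UA+A^*U).
\end{equation}
For $n\ge0$, the $n$-th Fourier coefficient of this Hermitian distribution is
\begin{equation}\label{eq:coeff}
-i\sum_{j=0}^{n-1}\Mean\big((S^*)^jT_U(S^*)^{n-j}T_U\one\big).
\end{equation}
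\end{lem}

\begin{proof}
We have $U'=A+A^*$ and $|D|U=-i(A-A^*)$. The left side of \eqref{eq:UA} is therefore $-\frac12(UA+A^*U)+\frac12(UA^*+AU)$. Rule (R2), applied to $U^2=\one$, gives $UA^*+AU=-(UA+A^*U)$. This proves \eqref{eq:UA}.

The $n$-th coefficient of $UA+A^*U$ is
\[
i\sum_{l\in\Z}\big(\max(n-l,0)+\min(l,0)\big)\widehat U_l\widehat U_{n-l}
=i\sum_{j=0}^{n-1}\sum_{l\le j}\widehat U_l\widehat U_{n-l},
\]
because the weight on the left counts the $j\in\{0,\dots,n-1\}$ with $j\ge l$. The inner sum equals $\sum_{m\ge0}\widehat U_{j-m}\widehat U_{m+n-j}$, which is the $j$-th coefficient of $T_U(S^*)^{n-j}T_U\one$.
\end{proof}

\section{Twisted shifts and their symbols}\label{sec:shift}

In this section we fix $U\in\Es$ and write
\[
T=T_U,\qquad K=I-T^2,\qquad \Sigma=S\Omega,
\]
where $\Omega=\omega(T)$ for some Borel function $\omega:\sigma(T)\to\{|z|=1\}$. Since $\Omega$ is unitary and commutes with $T$, we have
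\begin{equation}\label{eq:Sigma}
\Sigma^*\Sigma=I,\qquad \Sigma\Sigma^*=I-\Mean,\qquad \Sigma^*T\Sigma=T.
\end{equation}

\subsection{Absence of a unitary part}
The next lemma is the heart of the existence proof.

\begin{lem}[Key lemma]\label{lem:shift}
There is a unitary operator $\Us$ on $L^2_+$ that fixes the constant functions and satisfies $\Us\Sigma\Us^*=S$.
\end{lem}

\begin{proof}
Let $\Ns=\bigcap_{n\ge0}\Sigma^nL^2_+$. We claim that $\Ns=\{0\}$. By \eqref{eq:Sigma},
\[
T\Sigma=\Sigma T+\Mean T\Sigma,
\]
and the two terms on the right have orthogonal ranges. Hence $\|T\Sigma f\|^2=\|Tf\|^2+\|\Mean T\Sigma f\|^2$, or equivalently
\begin{equation}\label{eq:key}
\boxed{\ip{Kf}{f}-\ip{K\Sigma f}{\Sigma f}=\|\Mean T\Sigma f\|^2}
\end{equation}
Sum this identity over an orthonormal basis $(f_j)$ of $\Ns$. Since $\Sigma\Ns=\Ns$, the vectors $\Sigma f_j$ form another orthonormal basis of $\Ns$. So both sums on the left equal the trace of the compression of $K$ to $\Ns$, which is finite by Lemma \ref{lem:trace}. It follows that $\Mean T\Sigma=0$ on $\Ns$, that is, $T\Sigma=\Sigma T$ on $\Ns$.

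Consequently $T\Ns=T\Sigma^n\Ns=\Sigma^nT\Ns$ for every $n$, and so $T\Ns\subset\Ns$. As $T$ is self-adjoint, $\Ns$ reduces $T$, which gives $\Omega\Ns=\Ns$. But then $S\Ns=\Sigma\Omega^*\Ns=\Ns$, whence $\Ns\subset\bigcap_nS^nL^2_+=\{0\}$.

Since $\Ker\Sigma^*=\C^d$, the Wold decomposition now reads $L^2_+=\bigoplus_{n\ge0}\Sigma^n\C^d$. We define $\Us$ by $\Us\Sigma^nv=S^nv$ for $v\in\C^d$ and $n\ge0$.
\end{proof}

\begin{remark*}
Identity \eqref{eq:key} holds for every bounded Hermitian symbol, including those in the zero-dispersion limit of the Benjamin--Ono equation. There $\Ns$ can be nontrivial \cite{GL26a,GP26}. What fails in that case is the finiteness of the trace.
\end{remark*}

\subsection{The new symbol}
Because $\Us$ fixes the constants, we have $\Us^*\one=\one$ and $\Mean\Us=\Mean$. We use this without further comment.

\begin{prop}\label{prop:symbol}
There is a unique $V=V[U,\Omega]\in\Es$ with $T_V=\Us T\Us^*$. It has the following properties.
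\begin{enumerate}
\item[(i)] $\widehat V_n=\Mean\big((\Sigma^*)^nT\one\big)$ for $n\ge0$.
\item[(ii)] $\Mean(V)=\Mean(U)$ and $E[V]=E[U]$. If $U\in\Rat$, then $V\in\Rat$.
\item[(iii)] Suppose that $U_j\to U$ in $\Es$, and that unitary functions $\Omega_j$ of $T_{U_j}$ satisfy $\Omega_j^*\to\Omega^*$ strongly. Then $V[U_j,\Omega_j]\to V[U,\Omega]$ in $\Es$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1.} By \eqref{eq:Sigma} and Lemma \ref{lem:shift},
\[
S^*(\Us T\Us^*)S=\Us\Sigma^*T\Sigma\Us^*=\Us T\Us^*.
\]
The Brown--Halmos theorem provides a unique $V$ with $T_V=\Us T\Us^*$, and it satisfies $V=V^*$ and $\|V\|_{L^\infty}\le1$. Conjugating by $\Us$ in $\widehat V_n=\Mean((S^*)^nT_V\one)$ gives (i). The case $n=0$ is $\Mean(V)=\Mean(U)$. Since $K_V=\Us K\Us^*$, Lemma \ref{lem:trace} shows that $V^2=\one$, that $V\in H^{1/2}$ with $E[V]=E[U]$, and that $V$ is rational if $U$ is.

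\textbf{Step 2.} We check that $\tr V=d-2k$. The function $q=\tr V$ lies in $H^{1/2}$ and takes integer values. Therefore, as $h\to0$,
\[
|\eu^{inh}-1|\,|\widehat q_n|\le\|\delta_hq\|_{L^1}\le\|\delta_hq\|_{L^2}^2=\sum_{j\in\Z}|\eu^{ijh}-1|^2|\widehat q_j|^2=o(|h|),
\]
by dominated convergence and the bound $|\eu^{ijh}-1|^2\le2|jh|$. Hence $\widehat q_n=0$ for $n\ne0$, and $q=\tr\Mean(U)=d-2k$. Thus $V\in\Es$.

\textbf{Step 3.} In the situation of (iii), the $U_j$ are uniformly bounded and converge in $L^2$, so $T_{U_j}\to T_U$ strongly. By (i), every Fourier coefficient of $V[U_j,\Omega_j]$ converges to that of $V$. By (ii), the squared $H^{1/2}$-norms $d+2E[U_j]$ converge to $\|V\|_{H^{1/2}}^2$. Together these two facts give strong convergence in $H^{1/2}$.
\end{proof}

\section{Unconditional uniqueness}\label{sec:unique}

This section is independent of the previous one. For $U\in\Es$ and $0<\kappa\le\frac12$ we put
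\[
W=\one-\kappa U\ge\tfrac12\one,\qquad R=T_W^{-1}=\sum_{m\ge0}\kappa^mT_U^m .
\]
The operator $R$ is self-adjoint with $\|R\|\le2$. Below, $P$ denotes a matrix polynomial in $\eu^{i\theta}$, so that $P$ has no negative frequencies.

\subsection{Regularity and evolution of the resolvent}

\begin{lem}\label{lem:resolvent}
The function $G=RP$ belongs to $\As$, and $\|G\|_\As\le C_P\|U\|_{H^{1/2}}$.
\end{lem}

\begin{proof}
Let $N$ be the degree of $P$. Since $\Pi(WG)=P$, the function $WG$ has only frequencies $\le N$, while $G^*$ has only frequencies $\le0$. So the integrable function $q=\tr(G^*WG)\ge0$ has only frequencies $\le N$. Being real, $q$ is a trigonometric polynomial of degree at most $N$. Therefore
\[
\tfrac12|G|^2\le q\le(2N+1)\,\widehat q_0=(2N+1)\ip PG\le2(2N+1)\|P\|_{L^2}^2\quad\text{a.e.},
\]
and $G$ is bounded. Next we apply $\delta_h$ to $\Pi(WG)=P$ and find
\[
\delta_hG=R\big(\delta_hP+\kappa\,\Pi((\delta_hU)\,G(\cdot+h))\big).
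\]
Thus $\|\delta_hG\|_{L^2}\le2\|\delta_hP\|_{L^2}+\|G\|_{L^\infty}\|\delta_hU\|_{L^2}$. We conclude by \eqref{eq:diff}, noting that $\|U\|_{H^{1/2}}\ge1$.
\end{proof}

\begin{lem}\label{lem:evolution}
Let $U$ be a weak solution on $J$, and set $A(t)=(\Pi U(t))'$ and $F(t)=R(t)\one$. For every $P$, the function $t\mapsto\ip{F(t)}P$ is locally Lipschitz, and
\begin{equation}\label{eq:F}
\frac d{dt}\ip FP=\ip{AF-\kappa^{-1}F'}{P}\quad\text{for a.e. }t\in J.
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} Let $G(t)=R(t)P$. By Lemma \ref{lem:resolvent}, both $F$ and $G$ are locally bounded in $\As$. The resolvent identity
\[
R(t)-R(s)=\kappa R(t)\,T_{U(t)-U(s)}\,R(s)
\]
shows that $G(t)\to G(s)$ in $L^2$, and hence boundedly, as $t\to s$. Put $\Psi=G(t)F(s)^*\in\As$. The same identity, combined with \eqref{eq:weak} and \eqref{eq:UA}, gives
\begin{align*}
\ip{F(t)-F(s)}P&=\kappa\ip{U(t)-U(s)}{\Psi}\\
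&=-\kappa\int_s^t\Big(\ip{A(\tau)}{U(\tau)\Psi}+\ip{A(\tau)^*}{\Psi U(\tau)}\Big)d\tau .
\end{align*}
The integrand is locally bounded, which proves the Lipschitz property.

The map $A:J\to H^{-1/2}$ is locally bounded and weakly continuous, so almost every $s$ is a Lebesgue point of $A$. (If $U\in C(J;\Es)$, every $s$ is one.) For such $s$ we may replace $A(\tau)$ by $A(s)$ at the cost of an error $o(|t-s|)$. Moreover, $U(\tau)\to U(s)$ and $\Psi\to G(s)F(s)^*$ boundedly as $\tau,t\to s$. Therefore, at time $s$,
\begin{equation}\label{eq:step1}
\frac d{dt}\ip FP=\ip{-\kappa(UA+A^*U)F}{G}.
\end{equation}

\textbf{Step 2.} We have $-\kappa U=W-\one$ and $A+A^*=U'=-\kappa^{-1}W'$. Hence
\[
-\kappa(UA+A^*U)=WA+A^*W+\kappa^{-1}W'.
\]
Multiply by $F$ on the right and use (R2). With $Y=AF-\kappa^{-1}F'$, we obtain
\[
-\kappa(UA+A^*U)F=WY+A^*(WF)+\kappa^{-1}(WF)'.
\]
Since $\Pi(WF)=\one$, the last two terms have only negative frequencies. By (R1) they vanish when tested against $G$. On the other hand, $Y$ has no negative frequencies, while $WG-P\in\As$ has only negative ones. By (R1) again, the right side of \eqref{eq:step1} equals $\ip Y{WG}=\ip YP$.
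\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
For a weak solution $U$ and $m,n\ge0$, let
\[
c_{m,n}(t)=\Mean\big((S^*)^nT_{U(t)}^m\one\big).
\]
These matrices are continuous in $t$ and satisfy $\|c_{m,n}\|\le1$. Moreover, $c_{1,n}=\widehat U_n$ and $\widehat F_n=\sum_{m\ge0}\kappa^mc_{m,n}$. Taking for $P$ the constant matrices times $\eu^{in\theta}$ in \eqref{eq:F}, we get
\[
\widehat F_n(t)-\widehat F_n(0)=i\int_0^t\Big(\sum_{j=1}^nj\,\widehat U_j\widehat F_{n-j}-\frac n\kappa\widehat F_n\Big)d\tau
\qquad(0<\kappa\le\tfrac12).
\]
Both sides are convergent Laurent series in $\kappa$. Comparing the coefficients of $\kappa^m$ gives \eqref{eq:system} in integrated form.

Let $\widetilde U$ be a second weak solution with $\widetilde U(0)=U(0)$, and denote its coefficients by $\widetilde c_{m,n}$. For $N\ge1$, consider the measurable function
\[
\Delta_N(t)=\sup_{m\ge0,\ 0\le n\le N}\|c_{m,n}(t)-\widetilde c_{m,n}(t)\|\le2 .
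\]
Subtracting the two copies of \eqref{eq:system}, we find
\[
\Delta_N(t)\le N(N+2)\,\Big|\int_0^t\Delta_N(\tau)\,d\tau\Big| .
\]
By Gronwall's lemma, $\Delta_N\equiv0$ for every $N$. The case $m=1$ gives $\Pi U=\Pi\widetilde U$. Since both maps are Hermitian, $U=\widetilde U$. \hfill$\Box$

\section{Global well-posedness in $H^{1/2}$}

\subsection{Definition of the flow and proof of Theorem \ref{thm:lax}}
For $U_0\in\Es$ and $t\in\R$ we set
\[
\boxed{\Phi_t(U_0)=V\big[U_0,\eu^{itT_{U_0}}\big]}
\]
Write $T=T_{U_0}$, $\Sigma_t=S\eu^{itT}$ and $U(t)=\Phi_t(U_0)$, and let $\Us(t)$ be the unitary operator of Lemma \ref{lem:shift}. By Proposition \ref{prop:symbol},
\begin{equation}\label{eq:flow}
T_{U(t)}=\Us(t)T\Us(t)^*,\qquad \widehat U_n(t)=\Mean\big((\Sigma_t^*)^nT\one\big)\quad(n\ge0).
\end{equation}
Multiplying the second identity by $z^n$ and summing gives \eqref{eq:EF}. So Theorem \ref{thm:lax} follows once we know that $\Phi$ is the map of Theorem \ref{thm:gwp}.

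\subsection{Proof of Theorem \ref{thm:gwp}}
Let $(t_j,U_{0,j})\to(t,U_0)$ in $\R\times\Es$. The contractions $T_{U_{0,j}}$ converge strongly to $T$. Expanding the exponential in its power series, we see that $\eu^{-it_jT_{U_{0,j}}}\to\eu^{-itT}$ strongly. By Proposition \ref{prop:symbol} (iii), the map $\Phi:\R\times\Es\to\Es$ is continuous.

\smallskip
(i). For $t=0$ we have $\Sigma_0=S$, and so $U(0)=U_0$. Since $T$ is bounded, $\Sigma_t^*=\eu^{-itT}S^*$ is differentiable in operator norm, with $\frac d{dt}\Sigma_t^*=-iT\Sigma_t^*$. We differentiate \eqref{eq:flow} and conjugate by $\Us(t)$ to obtain
\begin{align*}
\frac d{dt}\widehat U_n(t)&=-i\sum_{j=0}^{n-1}\Mean\big((\Sigma_t^*)^j\,T\,(\Sigma_t^*)^{n-j}\,T\one\big)\\
&=-i\sum_{j=0}^{n-1}\Mean\big((S^*)^j\,T_{U(t)}(S^*)^{n-j}\,T_{U(t)}\one\big).
\end{align*}
By \eqref{eq:coeff}, this is the $n$-th Fourier coefficient of \eqref{eq:HWM} for $n\ge0$. Taking adjoints covers $n<0$. Hence \eqref{eq:weak} holds.

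\smallskip
(ii) and (v). Both are contained in Proposition \ref{prop:symbol} (ii).

\smallskip
(iii). For a compact interval $J$, the map $\Phi$ is uniformly continuous on the compact set $J\times(\{U_0\}\cup\{U_{0,j}:j\ge1\})$. This gives the claim.

\smallskip
(iv). The curves $t\mapsto\Phi_{t+s}(U_0)$ and $t\mapsto\Phi_t(\Phi_s(U_0))$ are weak solutions with the same value at $t=0$. They coincide by Theorem \ref{thm:unique}.

\smallskip
Finally, Theorem \ref{thm:unique} shows that property (i) alone determines $\Phi$. \hfill$\Box$

\section{Almost periodicity}

\subsection{Preliminaries}
A continuous curve $f$ in a Banach space is almost periodic if, for each $\varepsilon>0$, every sufficiently long interval contains some $a$ with $\sup_t\|f(t+a)-f(t)\|\le\varepsilon$. By Bochner's criterion \cite[Chapter 1]{AP}, this holds if and only if every sequence of translates of $f$ has a subsequence that converges uniformly on $\R$.

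\subsection{Proof of Theorem \ref{thm:ap}}
Let $T=T_{U_0}$ and $K=I-T^2$.

\smallskip
\textbf{Step 1.} Since $K$ is compact, the spectrum $\sigma=\sigma(T)$ is at most countable. Let $P_\mu$ be the spectral projection of $T$ at $\mu\in\sigma$, so that $\sum_{\mu\in\sigma}P_\mu=I$ strongly. For $\varphi$ in the compact metrizable group $\T^\sigma$, put
\[
\Omega_\varphi=\sum_{\mu\in\sigma}\eu^{i\varphi_\mu}P_\mu,\qquad \Gamma(\varphi)=V[U_0,\Omega_\varphi].
\]
The map $\varphi\mapsto\Omega_\varphi^*$ is strongly continuous by dominated convergence. Hence $\Gamma:\T^\sigma\to\Es$ is continuous by Proposition \ref{prop:symbol} (iii). With $\bm\mu=(\mu)_{\mu\in\sigma}$, we have $\Phi_t(U_0)=\Gamma(t\bm\mu)$.

Every real sequence $(a_j)$ has a subsequence along which $a_j\bm\mu$ converges to some $\varphi\in\T^\sigma$. Since $\Gamma$ is uniformly continuous, $\Phi_{t+a_j}(U_0)\to\Gamma(t\bm\mu+\varphi)$ uniformly in $t$ along this subsequence. So the solution is almost periodic, and recurrence follows from the definition. The orbit lies in the compact set $\Gamma(\T^\sigma)$. This proves (i).

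\smallskip
\textbf{Step 2.} Let $U_0\in\Rat$. Then $K$ has finite rank, so $\sigma$ is finite. Also, $\Gamma$ takes values in $\Rat$ by Proposition \ref{prop:symbol} (ii). It remains to bound the Sobolev norms.

The finite-dimensional space
\[
\Ks=\Ran K=\Ran H_{U_0}^*=\{\Pi(U_0g):g\in L^2_-\}
\]
is invariant under $\Omega_\varphi^*$, which commutes with $K$. The identity $S^*\Pi(U_0g)=\Pi(U_0\eu^{-i\theta}g)$, valid for all $g\in L^2$, shows that $\Ks$ is invariant under $S^*$ and contains $S^*Tv$ for $v\in\C^d$. Hence $\Ks$ is invariant under $\Sigma_\varphi^*=\Omega_\varphi^*S^*$ and contains $\Sigma_\varphi^*Tv$.

By Lemma \ref{lem:shift}, $\Sigma_\varphi^*$ is unitarily equivalent to $S^*$, so its powers tend to zero strongly. The continuous functions $\varphi\mapsto\|(\Sigma_\varphi^*)^n|_\Ks\|$ therefore decrease to zero as $n\to\infty$. By Dini's theorem, there is an $n_0\ge1$ with $\|(\Sigma_\varphi^*)^{n_0}|_\Ks\|\le\frac12$ for all $\varphi$. Proposition \ref{prop:symbol} (i) now gives
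\[
\big\|\widehat{\Gamma(\varphi)}_n\big\|\le2^{-\lfloor(n-1)/n_0\rfloor}\qquad(n\ge1,\ \varphi\in\T^\sigma).
\]
Since $\Gamma(\varphi)$ is Hermitian, all its $H^s$-norms are bounded uniformly in $\varphi$. This proves (ii). \hfill$\Box$

\end{document}
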